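\documentclass{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathscr{R}'}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\so}{\mathscr{O}}
\newcommand{\hP}{\widehat{\Psi}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\p}{\partial}
\newcommand{\La}{\langle\!\langle}
\newcommand{\Ra}{\rangle\!\rangle}

\begin{document}

\title{Quantum flips: a short proof for the local model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f: X \dashrightarrow X'$ be the projective local model of a simple flip.
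Lee, Lin and Wang showed that the graph correspondence $\Psi: H(X') \to H(X)$
deforms, over the Novikov ring of $X'$, to a non-linear embedding $\hP$ which
preserves the big quantum products. We give a short proof. Apart from the
axioms of Gromov--Witten theory it uses only the toric mirror theorem, at one
point on each side. No connection has to be decomposed. The map $\hP$ is
defined by canonical coordinates over an algebraically closed field, and one
induction along a monomial basis shows that it is defined over the Novikov
ring and reduces to $\Psi$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A flip lowers the rank of cohomology, so the quantum cohomologies of its two
sides cannot be isomorphic. Lee, Lin and Wang \cite{LLW} found what takes the
place of an isomorphism for local models of simple flips: the smaller theory
sits inside the larger one as a submanifold, compatibly with the products
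though not with the metrics. The purpose of this paper is to prove their
theorem by elementary algebra.

\subsection{Basic properties of quantum cohomology}

Let $V$ be a projective toric manifold, $H(V) = H^*(V, \C)$, and $(\,,)$ the
Poincar\'e pairing. The big quantum ring $Q_\bt H(V)$ at $\bt \in H(V)$ has
the product defined by
\[
(v_1 *_\bt v_2, v_3) = \La v_1, v_2, v_3 \Ra^V(\bt)
= \sum_{n \ge 0,\ \beta \in NE(V)} \frac{q^\beta}{n!}
\langle v_1, v_2, v_3, \bt^{\otimes n} \rangle^V_{0, n + 3, \beta}.
\]
It is commutative and associative with unit $1$, and each operator $v*$ is
self-adjoint. For $D \in H^2(V)$ let $\theta_D$ be the derivation
$q^\beta \mapsto (D.\beta)\, q^\beta$. For $v \in H(V)$ let $\p_v$ be the
derivative in $\bt$ in the direction $v$. The symmetry of the invariants and
the divisor axiom give, for $v, w \in H(V)$,
\begin{equation} \label{e:axioms}
\p_v (w *_\bt) = \p_w (v *_\bt), \qquad \p_D (v *_\bt) = \theta_D (v *_\bt).
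\end{equation}

In \S \ref{s:small} we also use the standard fundamental solution
$S_\bt = 1 + O(1/z)$, given by
$(S_\bt v, w) = (v, w) + \La v, w/(z - \psi) \Ra^V(\bt)$. It satisfies
\begin{equation} \label{e:S}
z \p_v S_\bt = S_\bt \circ (v *_\bt), \qquad
z \p_D S_\bt = z \theta_D S_\bt + D \cup S_\bt .
\end{equation}
The first equation is the quantum differential equation
\cite[\S 2.4]{Ir-shift}, and the second is the divisor axiom.

\subsection{Statement of results}

Fix $r > r' > 0$ and put $d = r - r'$. The local model of the simple
$(r, r')$ flip is
\[
f: X = P_{P^r}\big(\so(-1)^{r' + 1} \oplus \so\big) \dashrightarrow
X' = P_{P^{r'}}\big(\so(-1)^{r + 1} \oplus \so\big).
\]
The closure $Y$ of its graph is the blow-up $\phi: Y \to X$ of the zero
section $Z = P^r$, and also the blow-up $\phi': Y \to X'$ of $Z' = P^{r'}$.
The spaces $H = H(X)$ and $H' = H(X')$ have dimensions $R = (r + 1)(r' + 2)$
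and $R' = R - d$. They are related by the mutually adjoint correspondences
\[
\Psi = \phi_* \phi'^*: H' \to H, \qquad \Phi = \phi'_* \phi^*: H \to H'.
\]

Let $\ell$ and $\gamma$ be the classes of a line in $Z$ and of a line in a
fiber of $X \to P^r$, and define $\ell', \gamma'$ likewise on $X'$. The
Novikov ring of $X'$ is
\[
\RR = \C[\![x, y]\!], \qquad x = q^{\ell'}, \quad y = q^{\gamma'},
\]
and the Novikov variables of $X$ are identified by $q^\ell = 1/x$,
$q^\gamma = xy$. Since $X$ is Fano, the dimension axiom shows that its
structure constants lie in $\C[q^\ell, q^\gamma][\![\bt]\!]$, hence in
$\RR[1/x][\![\bt]\!]$. Let $\{T'_\mu\}$ be a basis of $H'$ with dual basis
$\{T'^\mu\}$, and write $\bs = \sum s^\mu T'_\mu$ and $\p_\mu = \p/\p s^\mu$.

\begin{theorem}[{\cite[Theorem 0.1]{LLW}}] \label{t:main}
There are $\sigma_0 \in H' \otimes \RR$ and
$\hP(\bs) \in H \otimes \RR[\![\bs]\!]$, with $\hP(0) = 0$, which have the
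following properties.
\begin{itemize}
\item[(1)] Modulo $x$ we have $\sigma_0 = 0$ and $\hP(\bs) = \Psi \bs$. The
coefficient in $\hP$ of each monomial in $x, y$ is an entire function of
$\bs \in H'$, and $\sigma_0 + \bs \mapsto \hP(\bs)$ is an embedding
$H'_{\RR} \hookrightarrow H_{\RR}$.
\item[(2)] Over $\RR[1/x]$, the vectors $\hP_\mu = \p_\mu \hP$ span an ideal
$\cT$ of $Q_{\hP(\bs)} H(X)$ on which the pairing is non-degenerate. If
$\{\hP^\mu\}$ is the dual frame of $\cT$, then
\[
\La \hP_\mu, \hP^i, \hP_j \Ra^X (\hP(\bs))
= \La T'_\mu, T'^i, T'_j \Ra^{X'} (\sigma_0 + \bs).
\]
\item[(3)] There is a ring decomposition
\[
Q_{\hP(\bs)} H(X) \cong Q_{\sigma_0 + \bs} H(X') \times \C^{d}.
\]
\end{itemize}
\end{theorem}

As in \cite[\S 3.2]{LLW}, the two factors in (3) are defined over $\RR[1/x]$,
and $\C^d$ denotes an algebra which becomes a product of $d$ copies of the
ground ring once $x^{1/d}$ is adjoined.

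Geometrically, exactly $d$ eigenvalues of small quantum multiplication by the
hyperplane class of $P^r$ have a pole at $x = 0$. The image $\M$ of $\hP$ is
the locus on which the $d$ corresponding canonical coordinates keep their
values at $\bt = 0$. It is thus the leaf through the origin of the regular
eigenbundle, as in \cite{LLW}.

The proof in \cite{LLW} studies the irregular singularity of the Dubrovin
connection of $X$ at $x = 0$. The connection matrices are computed, sheared
and block-diagonalized. The regular block is then put through a Birkhoff
factorization, and its frame is renormalized to recover the products.

Decompositions of this type have been obtained in several other ways. Bayer
\cite{Bayer} treated blow-ups of points, and Gonz\'alez and Woodward
\cite{GW} decomposed quantum rings along toric minimal model programs.
Iritani \cite{Ir-global} decomposed the quantum $D$-modules under discrepant
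toric wall-crossings, by analytic continuation of Brieskorn modules. Gu, Yu
and Yu \cite{GYY} did so for simple GIT wall-crossings, which include the
local models of standard flips, by extending the Fourier analysis of
\cite{Ir-blowup}. See also \cite{HYZZ} for the reconstruction of such
decompositions from initial data, and \cite{SS} for the extremal quantum
cohomology of flips. These works treat wider classes of varieties, and most
of them compare connections as well as products. We prove only
Theorem \ref{t:main}, and do not discuss the refinement to connections which
is mentioned after its statement in \cite{LLW}.

Our proof has three steps. In \S \ref{s:small} the mirror theorem gives a ring
surjection $p_0: Q_0 H(X) \to Q_{\sigma_0} H(X')$ which equals $\Phi$ modulo
$x$. In \S \ref{s:can} we pass to an algebraically closed field, over which
both rings are semi-simple. Matching canonical coordinates defines $\hP$ and
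extends $p_0$ to a surjection $p(\bs)$. The real content of the theorem is
that these objects have coefficients in $\RR$ and have the right values at
$x = 0$. This is Proposition \ref{p:key}, which is proved for all $\bs$ by a
short induction.

From \cite{LLW} we take the coincidence of the two Picard--Fuchs systems, the
idea of a basis of $H$ which needs no quantum correction, and the definition
of $\hP$ through Dubrovin's canonical coordinates \cite{Du}. The induction is
modeled on the reconstruction theorems of \cite{KM, HM, Ir-genmir}. A
reconstruction of $\hP$ is considered in \cite[\S 4.3]{LLW} and set aside,
because the unit of $\cT$ has to be corrected at every order. The new point
is to apply the induction to the projection $p$ instead of the embedding.
Since $p(1) = 1$, there is nothing to correct. Moreover every element of our
basis is reached from $1$ by quantum multiplications in which the pole
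$q^\ell = 1/x$ does not occur.

In \S \ref{s:ex} we illustrate the construction on the $(2, 1)$ flip.

\section{From $I$-functions to small quantum rings} \label{s:small}

We describe $\Psi$ and $\Phi$ in a monomial basis in \S \ref{ss:basis}, apply
these monomials to the $I$-functions in \S \ref{ss:I}, and construct $p_0$ in
\S \ref{ss:p0}.

\subsection{A monomial basis} \label{ss:basis}

Let $h, h'$ be the hyperplane classes of $P^r, P^{r'}$. On either side let
$\xi$ be the class of the divisor at infinity $P^r \times P^{r'}$. Put
\[
(a, b) = (h, \xi - h) \ \text{ on } X, \qquad
(a, b) = (\xi - h', h') \ \text{ on } X',
\]
so that $\xi = a + b$. Both varieties have $r + 1$ toric divisors of class
$a$, $r' + 1$ of class $b$ and one of class $\xi$, and
\[
H = \C[a, b]/(a^{r + 1}, \xi b^{r' + 1}), \qquad
H' = \C[a, b]/(b^{r' + 1}, \xi a^{r + 1}).
\]
Consider the following subsets of the polynomial ring $\C[a, b]$:
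\[
\B' = \{\, b^j,\ \xi a^i b^j \mid 0 \le i \le r,\ 0 \le j \le r' \,\},
\qquad
\B = \B' \cup \{\, a^i b^{r' + 1} \mid 0 \le i < d \,\}.
\]
In $H$, the elements of $\B$ which contain $\xi$ span $\xi H$, and the others
span $H/\xi H = \C[b]/(b^{r + 1})$. As $|\B| = R$, it is a basis of $H$.
Likewise $\B'$ is a basis of $H'$. By inspection,
\begin{equation} \label{e:tree}
\text{every element of $\B \setminus \{1\}$ has the form $DT$ with
$D \in \{a, b, \xi\}$, $T \in \B$.}
\end{equation}

\begin{lemma}[{cf.~\cite[\S 2.3]{LLW1}}] \label{l:classical}
The map $\Psi$ sends the class of $T \in \B'$ in $H'$ to its class in $H$.
The map $\Phi$ sends the class of $T \in \B$ in $H$ to its class in $H'$. In
particular $\Phi \Psi = 1$.
\end{lemma}

\begin{proof}
Let $E \subset Y$ be the exceptional divisor. Then $\phi'^* \xi = \phi^* \xi$,
$\phi'^* b = \phi^* b - E$ and $E . \phi^* \xi = 0$. Hence
$\phi'^* T = \phi^* T$ if $T$ contains $\xi$. For $j \le r'$ we have
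$\phi_* (\phi^* b - E)^j = b^j$, because $\phi_* E^i = 0$ for
$0 < i < r' + 1 = \operatorname{codim} Z$. This proves the first claim.

By adjunction, the second claim says that $\int_X TT' = \int_{X'} TT'$ for
$T \in \B$ and $T' \in \B'$. If $TT' = \xi P$, both sides equal
$\int_{P^r \times P^{r'}} P$. Otherwise $\deg TT' \le r + r' < \dim X$ and both
sides vanish.
\end{proof}

\subsection{The two $I$-functions} \label{ss:I}

On either side, a curve class $\beta$ with $a.\beta = m$ and $b.\beta = n$ has
$q^\beta = x^n y^{m + n}$. Thus $\theta_b = x\p_x$ and $\theta_\xi = y\p_y$ on
both sides. For a divisor class $D$ and $k \in \mathbb{Z}$ put
\[
[D]_k = \frac{\prod_{j \le 0} (D + jz)}{\prod_{j \le k} (D + jz)}.
\]
The $I$-functions of $X$ and $X'$ are given by one formula, read in $H$ or in
$H'$:
\[
I = \sum_{m, n \in \mathbb{Z}} x^n y^{m + n} I_{m, n}, \qquad
I_{m, n} = [a]_m^{r + 1}\, [b]_n^{r' + 1}\, [\xi]_{m + n}.
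\]
Since $D$ divides $[D]_k$ for $k < 0$, only effective classes contribute.
These are the classes with $m \ge 0$, $m + n \ge 0$ on $X$, and those with
$n \ge 0$, $m + n \ge 0$ on $X'$.

We quote the toric mirror theorem, due to Givental \cite{Gi} and extended
beyond the semi-positive case in \cite{Ir-genmir}. The form below is that of
\cite[\S 1 and \S 4.2]{Ir-shift}, in the non-equivariant limit and with the
parameters $y_i$ there set equal to $1$.

\begin{theorem}[Mirror theorem] \label{t:mirror}
For a projective toric manifold $V$ there are
$\sigma \in H(V)[\![NE(V)]\!]$ with constant term $0$ and
$\Upsilon \in H(V)[z][\![NE(V)]\!]$ with constant term $1$ such that
$I = S_\sigma \Upsilon$.
\end{theorem}

Put $\hat D = z\theta_D + D \cup$, and $\hat P = P(\hat a, \hat b)$ for a
polynomial $P(a, b)$. The operator $\hat P$ multiplies the $(m, n)$ term of
$I$ by $P(a + mz, b + nz)$. From $(D + kz)[D]_k = [D]_{k - 1}$ we get the
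Picard--Fuchs equations, which are the same on both sides:
\begin{equation} \label{e:PF}
\hat b^{r' + 1} I = x\, \hat a^{r + 1} I, \qquad
\hat \xi\, \hat a^{r + 1} I = y\, I.
\end{equation}

\begin{lemma} \label{l:asym}
For $T \in \B$ we have $\hat T I = T + O(1/z)$ on $X$. The same holds on $X'$
modulo $x$.
\end{lemma}

\begin{proof}
The term $(m, n) = (0, 0)$ contributes $T$.

Suppose that $m, n \ge 0$ and $m + n > 0$. Each factor $[D]_k$ of $I_{m, n}$
is $O(1)$, also after multiplication by $D + kz$. If it is not multiplied and
$k > 0$, it is $O(1/z)$. Now $T$ divides $a^{r + 1} b^{r' + 1}$ or
$\xi a^r b^{r'}$. In the first case the factor $[\xi]_{m + n}$ is not
multiplied. In the second case one factor $[a]_m$ and one factor $[b]_n$ are
not multiplied. So the contribution is $O(1/z)$. This covers all terms on
$X'$ modulo $x$.

It remains to treat $n < 0$ and $k = m + n \ge 0$ on $X$. Here $I_{m, n}$ is
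divisible by $b^{r' + 1}$, and its degree in $z$ is at most
\[
-(r + 1) m + (r' + 1)(|n| - 1) - k = -(r + 1) - (r + 2) k - d(|n| - 1).
\]
This suffices if $T$ does not contain $\xi$, as then $\deg T \le r$. It also
suffices if $k \ge 1$, as $\deg T \le r + r' + 1$. If $T$ contains $\xi$ and
$k = 0$, the contribution is a multiple of $\xi b^{r' + 1} = 0$.
\end{proof}

\subsection{The projection at the base point} \label{ss:p0}

Let $\F$ be an algebraic closure of the fraction field of $\RR$. The
derivations $\theta_D$ extend uniquely to $\F$. For vectors, matrices or power
series over $\F$, we write
\[
g_1 \equiv g_2
\]
to mean that \emph{both have coefficients in $\RR$ and they agree modulo $x$}.
This relation is preserved by sums, products and the $\theta_D$. Let
$\sigma_0$ be the point $\sigma$ of Theorem \ref{t:mirror} for $X'$.

\begin{proposition} \label{p:small}
\leavevmode
\begin{itemize}
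\item[(i)] If $D \in \{a, b, \xi\}$ and $T, DT \in \B$, then $D *_0 T = DT$ on
$X$.
\item[(ii)] The algebra $Q_0 H(X) \otimes \F$ is isomorphic to $\F^R$.
\item[(iii)] We have $\sigma_0 \equiv 0$, and there is a surjection of
$\F$-algebras
\[
p_0: Q_0 H(X) \otimes \F \to Q_{\sigma_0} H(X') \otimes \F
\]
with $p_0 \equiv \Phi$ and $p_0(D) = D + \theta_D \sigma_0$ for all divisor
classes $D$.
\end{itemize}
\end{proposition}

\begin{proof}
On either side put $\tilde D = D + \theta_D \sigma$ and
$\nabla_D = z\theta_D + \tilde D *_\sigma$. For a polynomial $P$ let $\tilde P$
be the element $P(\tilde a, \tilde b)$, computed with the product $*_\sigma$.
By \eqref{e:S} and the chain rule,
$\hat D \circ S_\sigma = S_\sigma \circ \nabla_D$. Hence
\begin{equation} \label{e:conj}
S_\sigma^{-1} \hat P I = P(\nabla_a, \nabla_b) \Upsilon .
\end{equation}
The right side has no negative powers of $z$, and its value at $z = 0$ is
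$\tilde P *_\sigma \Upsilon|_{z = 0}$. The element $\Upsilon|_{z = 0}$ is
invertible, since its constant term is $1$. So by \eqref{e:PF} the elements
$\tilde a, \tilde b$ satisfy Batyrev's relations \cite{Ba}
\begin{equation} \label{e:Bat}
b^{r' + 1} = x\, a^{r + 1}, \qquad \xi\, a^{r + 1} = y.
\end{equation}

Now take $P = T \in \B$ on $X$. By Lemma \ref{l:asym} the left side of
\eqref{e:conj} is $T + O(1/z)$, so both sides equal $T$. For $T = 1$ this gives
$\Upsilon = 1$, and then $\tilde T = T$ for all $T \in \B$. The cases
$T = b, \xi$ give $\theta_b \sigma = \theta_\xi \sigma = 0$, so $\sigma = 0$.
This proves (i). On $X'$ the same argument applies modulo $x$. It gives
$\sigma_0 \equiv 0$ and, by Lemma \ref{l:classical}, $\tilde T \equiv \Phi T$
for $T \in \B$.

Let $B$ be the quotient of $\C(x, y)[a, b]$ by \eqref{e:Bat}. The map
$P \mapsto \tilde P$ sends $B$ onto $Q_0 H(X) \otimes \C(x, y)$, so $B \ne 0$.
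The relations make $a, b, \xi$ invertible and express $x, y$ in terms of them.
Thus $B$ is a localization of $\C[a, b]$, and
$\C(x, y) \subset B \subset \C(a, b)$. The two outer fields have the same
transcendence degree, so $B$ is a finite field extension of $\C(x, y)$.
Therefore $B \cong Q_0 H(X) \otimes \C(x, y)$, and (ii) follows from
separability.

Finally, $P \mapsto \tilde P$ on $X'$ defines an algebra homomorphism $p_0$ on
$B \otimes \F = Q_0 H(X) \otimes \F$. We have seen that $p_0 \equiv \Phi$. It
is surjective because $p_0 \Psi \equiv 1$.
\end{proof}

\begin{remark}
Batyrev presentations and generic semi-simplicity are known for all
projective toric manifolds \cite{Ir-conv, GW}. For the elimination of the
Novikov variables from Batyrev's ring, see for instance \cite[\S 3.3]{Ta}.
\end{remark}

\section{Construction of $\hP$ via canonical coordinates} \label{s:can}

In this section we work over $\F$, with formal power series. We first
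differentiate the quantum product along a family of points, and then define
$\hP$ and $p$.

\subsection{Families of quantum products}

By a \emph{family} $\tau$ we mean either $\sigma_0 + \bs$ on $X'$, or, on $X$,
a power series without constant term in finitely many variables $s^\mu$, with
coefficients in $H \otimes \F$. Put
\[
C_\mu = (\p_\mu \tau) *_\tau, \qquad A_D = (D + \theta_D \tau) *_\tau .
\]
By Proposition \ref{p:small}, the quantum ring at $\tau(0)$ is a product of
copies of $\F$. Idempotents lift to power series, so the quantum ring at
$\tau$ is a product of copies of $\F[\![s^\bullet]\!]$. We call the projections
to the factors its \emph{characters}.

\begin{lemma} \label{l:flat}
For any family $\tau$,
\begin{equation} \label{e:flat}
\p_\mu C_\nu = \p_\nu C_\mu, \qquad \p_\mu A_D = \theta_D C_\mu .
\end{equation}
Moreover each character $\chi$ satisfies
\begin{equation} \label{e:flat-chi}
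\p_\mu \big(\chi(\p_\nu \tau)\big) = \p_\nu \big(\chi(\p_\mu \tau)\big), \qquad
\p_\mu \big(\chi(D + \theta_D \tau)\big) = \theta_D \big(\chi(\p_\mu \tau)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:axioms}, $N(v, w) = \p_v (w *_\bt)|_{\bt = \tau}$ is a symmetric
bilinear map, and $\theta_D (w *_\tau) = N(D + \theta_D \tau, w)$ for constant
$w$. Hence
\begin{align*}
\p_\mu C_\nu &= (\p_\mu \p_\nu \tau) *_\tau {} + N(\p_\mu \tau, \p_\nu \tau), \\
\p_\mu A_D &= (\p_\mu \theta_D \tau) *_\tau {}
+ N(\p_\mu \tau, D + \theta_D \tau) = \theta_D C_\mu ,
\end{align*}
which gives \eqref{e:flat}.

Let $\pi$ be the projector onto the factor belonging to $\chi$, so that
$\chi(v) = \operatorname{tr}(\pi \circ v*)$. For any derivation $\delta$, the
identity $\pi^2 = \pi$ shows that $\delta \pi$ is off-diagonal with respect to
$\operatorname{im} \pi \oplus \ker \pi$. As $v*$ is block diagonal,
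$\delta(\chi(v)) = \operatorname{tr}(\pi \circ \delta(v*))$. Thus
\eqref{e:flat} implies \eqref{e:flat-chi}.
\end{proof}

\subsection{The maps $\hP$ and $p$}

Let $\chi_1, \ldots, \chi_R$ be the characters of the family $\tau = \bt$ on
$X$, and $\chi'_1, \ldots, \chi'_{R'}$ those of $\sigma_0 + \bs$ on $X'$. Number
them so that $\chi_\alpha = \chi'_\alpha \circ p_0$ at the base points for
$\alpha \le R'$. By \eqref{e:flat-chi} they are closed $1$-forms. So
\[
\chi_\alpha = du_\alpha, \qquad \chi'_\alpha = du'_\alpha
\]
for unique $u_\alpha \in \F[\![\bt]\!]$ and $u'_\alpha \in \F[\![\bs]\!]$ without
constant terms. The characters are linearly independent at the base points,
so the $u_\alpha$ and the $u'_\alpha$ are systems of formal coordinates. We
define $\hP(\bs) \in H \otimes \F[\![\bs]\!]$ by $\hP(0) = 0$ and
\begin{equation} \label{e:def}
u_\alpha(\hP(\bs)) =
\begin{cases} u'_\alpha(\bs), & \alpha \le R', \\ 0, & \alpha > R'. \end{cases}
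\end{equation}

From now on the $\chi_\alpha$ are evaluated at $\bt = \hP(\bs)$. Define a
surjection of $\F[\![\bs]\!]$-algebras
\[
p: Q_{\hP(\bs)} H(X) \to Q_{\sigma_0 + \bs} H(X') \qquad \text{by} \qquad
\chi'_\alpha \circ p = \chi_\alpha \quad (\alpha \le R').
\]
It restricts to $p_0$ at $\bs = 0$. Let $\cK = \ker p$, and let $\cT$ be the
complementary ideal, on which the $\chi_\alpha$ with $\alpha > R'$ vanish. Then
$p|_\cT$ is a ring isomorphism. Since $(v, w) = (v * w, 1)$, the ideals $\cT$
and $\cK$ are orthogonal. Hence $\cT = \cK^\perp = \operatorname{im} p^*$, where
$p^*$ is the adjoint of $p$ for the Poincar\'e pairings. It follows that
$pp^*$ is invertible and that
\begin{equation} \label{e:inverse}
(p|_\cT)^{-1} = p^* (pp^*)^{-1}.
\end{equation}

\begin{proposition} \label{p:can}
We have
\[
\hP_\mu \in \cT, \qquad p(\hP_\mu) = T'_\mu, \qquad
p(D + \theta_D \hP) = D + \theta_D \sigma_0 .
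\]
\end{proposition}

\begin{proof}
Differentiating \eqref{e:def} shows that $\chi_\alpha(\hP_\mu)$ equals
$\chi'_\alpha(T'_\mu)$ for $\alpha \le R'$ and vanishes for $\alpha > R'$. This
gives the first two claims. For $\alpha \le R'$, the second identity in
\eqref{e:flat-chi} now shows that
\[
\chi_\alpha(D + \theta_D \hP) - \chi'_\alpha(D + \theta_D \sigma_0)
\]
is independent of $\bs$. It vanishes at $\bs = 0$ by
Proposition \ref{p:small}(iii).
\end{proof}

\section{Extension of $\hP$ across $q^{\ell'} = 0$} \label{s:ext}

The canonical coordinates are not defined over $\RR$, since the product on
$X'$ is not semi-simple at $x = y = 0$. In \S \ref{ss:rec} we replace them by
two equations which are defined over $\RR$. The proof of Theorem \ref{t:main}
is completed in \S \ref{ss:end}.

\subsection{A recursion for $p$} \label{ss:rec}

Let $C_\mu, A_D$ be the operators of the family $\hP$, and $C'_\mu, A'_D$ those
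of $\sigma_0 + \bs$. By \eqref{e:flat} there are matrices $G$ and $G'$,
vanishing at $\bs = 0$, with $\p_\mu G = C_\mu$ and $\p_\mu G' = C'_\mu$. Again
by \eqref{e:flat}, and since $\hP(0) = 0$,
\begin{equation} \label{e:AG}
A_D = (D *_0) + \theta_D G, \qquad A'_D = A'_D(0) + \theta_D G'.
\end{equation}
Applying $G$ and $G'$ to the unit gives $G1 = \hP$ and $G'1 = \bs$. All the
primed matrices have entries in $\RR[\![\bs]\!]$.

By Proposition \ref{p:can}, the image of $C_\mu$ lies in $\cT$ and
$p\, C_\mu = C'_\mu\, p$. So \eqref{e:inverse} gives the first equation:
\begin{equation} \label{e:rec1}
\p_\mu G = p^* (pp^*)^{-1} (\p_\mu G')\, p .
\end{equation}
The same proposition gives $p A_D = A'_D\, p$. Apply this to $T$, where
$T, DT \in \B$ are as in \eqref{e:tree}. By \eqref{e:AG} and
Proposition \ref{p:small}(i) we obtain the second equation:
\begin{equation} \label{e:rec2}
p(DT) = A'_D(0)\, p(T) + \big( (\theta_D G')\, p - p\, (\theta_D G) \big) T .
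\end{equation}

\begin{proposition} \label{p:key}
We have $p \equiv \Phi$ and $G \equiv \Psi G' \Phi$. In particular $\hP$ has
coefficients in $\RR$, and $\hP(\bs) \equiv \Psi \bs$.
\end{proposition}

\begin{proof}
Write $p = \sum_{k \ge 0} p_k$ with $p_k$ homogeneous of degree $k$ in the
$s^\mu$. Suppose that $p \equiv \Phi$ up to degree $k$. For $k = 0$ this is
Proposition \ref{p:small}(iii).

Then $p^* \equiv \Psi$ and $pp^* \equiv \Phi\Psi = 1$ up to degree $k$, and so
also $(pp^*)^{-1} \equiv 1$ up to degree $k$. Integrating \eqref{e:rec1}, we get
\[
G \equiv \Psi G' \Phi \quad \text{up to degree $k + 1$.}
\]
Both $\theta_D G$ and $\theta_D G'$ vanish at $\bs = 0$. Hence, up to degree
$k + 1$, the bracket in \eqref{e:rec2} involves only $p_0, \ldots, p_k$, and
\[
(\theta_D G')\, p - p\, (\theta_D G)
\equiv (\theta_D G') \Phi - \Phi \Psi (\theta_D G') \Phi = 0 .
\]
The part of \eqref{e:rec2} of degree $k + 1$ therefore reads
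\[
p_{k + 1}(DT) - A'_D(0)\, p_{k + 1}(T) \equiv 0 .
\]
Since $p(1) = 1$, we have $p_{k + 1}(1) = 0$. By \eqref{e:tree} and induction
on $\deg T$, we get $p_{k + 1}(T) \equiv 0$ for all $T \in \B$. This completes
the induction on $k$. Finally $\hP = G1 \equiv \Psi G' 1 = \Psi \bs$.
\end{proof}

The same two equations, expanded in $x$ and $y$ instead of $\bs$, show that
$\hP$ is defined on all of $H'$. Write $g_{[\beta]}$ for the coefficient of
$q^\beta$ in a series $g$, where $\beta \in NE(X')$.

\begin{lemma} \label{l:entire}
Each $G_{[\beta]}$ and each $p_{[\beta]}$ is an entire function of $\bs$.
\end{lemma}

\begin{proof}
By the unit, divisor and dimension axioms, the coefficient of $q^\beta$ in the
big quantum product of $X'$ is a polynomial times an exponential. As
$\sigma_0 \equiv 0$, all $G'_{[\beta]}$ are entire, and
$G'_{[0]} = \bs\, \cup$. By Proposition \ref{p:key}, $p_{[0]} = \Phi$ and
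$G_{[0]} = \Psi G'_{[0]} \Phi$.

Let $\beta \ne 0$, and assume the claim for all monomials in $x, y$ of lower
total degree. The coefficient of $q^\beta$ in \eqref{e:rec2} is
\[
p_{[\beta]}(DT) = D \cup p_{[\beta]}(T) - (D.\beta)\, \Phi\, G_{[\beta]} T
+ (\text{entire}),
\]
and $p_{[\beta]}(1) = 0$. By \eqref{e:tree}, $p_{[\beta]}$ is an entire function
plus a linear expression in $G_{[\beta]}$ with constant coefficients. The
coefficient of $q^\beta$ in \eqref{e:rec1} then takes the form
\[
\p_\mu G_{[\beta]} = L_\mu G_{[\beta]} + (\text{entire}),
\]
where the $L_\mu$ are constant linear maps. Solving this equation along rays
from $\bs = 0$ by variation of constants shows that $G_{[\beta]}$ is entire.
Hence so is $p_{[\beta]}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}} \label{ss:end}

(1) The congruences are Propositions \ref{p:small}(iii) and \ref{p:key}, and
the coefficients of $\hP = G1$ are entire by Lemma \ref{l:entire}. The map
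$\Phi \circ \hP$ of $H'_{\RR}$ is the identity modulo $x$, so it can be
inverted by successive approximation in $x$. Thus $\hP$ has a left inverse,
and is an embedding.

\smallskip
(2) Since $p \equiv \Phi$ and $pp^* \equiv 1$, the orthogonal decomposition
$\cT \oplus \cK = \operatorname{im} p^* \oplus \ker p$ is defined over the local
ring $\RR[\![\bs]\!]$, with free summands. The product at $\hP(\bs)$ is defined
over $\RR[1/x][\![\bs]\!]$. So over this ring the summands are ideals and
$p|_\cT$ is a ring isomorphism. By Proposition \ref{p:can}, the $\hP_\mu$ form
a frame of $\cT$, with dual frame $\hP^i = p^* T'^i$. Therefore
\[
(\hP_\mu * \hP_j, \hP^i) = \big(p(\hP_\mu * \hP_j), T'^i\big)
= (T'_\mu * T'_j, T'^i),
\]
which is the required identity. Its coefficients are entire in $\bs$, so it
continues analytically to all of $H'$.

\smallskip
(3) We have just obtained
$Q_{\hP(\bs)} H(X) \cong Q_{\sigma_0 + \bs} H(X') \times \cK$. It remains to
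split $\cK$ over $\Lambda = \RR[x^{\pm 1/d}] \subset \F$. Since idempotents
lift, we may put $\bs = 0$.

The characters of $Q_0 H(X) \otimes \F = B \otimes \F$ are the solutions of
\eqref{e:Bat} in $\F$. Substituting $a = w x^{-1/d}$ and
$\xi = y a^{-r - 1}$ reduces \eqref{e:Bat} to
\begin{equation} \label{e:w}
w^d = (\epsilon\, w^{-r - 2} - 1)^{r' + 1}, \qquad \epsilon = x^{(r + 2)/d} y .
\end{equation}
At $\epsilon = 0$ this has $d$ simple non-zero roots. They lift to solutions
$w \in \C[\![\epsilon]\!]$, and give $d$ characters with values in $\Lambda$.
None of these factors through $p_0$: the eigenvalues of
$p_0(a) *_{\sigma_0}$ are integral over $\RR$, while $w x^{-1/d}$ is not. So
they are the $\chi_\alpha$ with $\alpha > R'$.

The differences of their values on $a$ are units of $\Lambda$. By
Vandermonde's determinant, they map $Q_0 H(X) \otimes \Lambda$ onto
$\Lambda^d$. They vanish on $\cT$, so they also map $\cK \otimes \Lambda$ onto
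$\Lambda^d$. Both modules are free of rank $d$, so this map is an isomorphism
of algebras. \qed

\begin{remark}
The last step shows that the $\chi_\alpha$ with $\alpha > R'$ are precisely the
characters whose value on $h = a$ has a pole at $x = 0$. Together with
\eqref{e:def}, this gives the description of $\M$ in the introduction.
\end{remark}

\section{An example: the $(2, 1)$ flip} \label{s:ex}

Let $(r, r') = (2, 1)$. Then $d = 1$, the kernel of $\Phi$ is spanned by
$b^2 = [Z]$, and $\epsilon = x^4 y$. Equation \eqref{e:w} reads
$w = (1 - \epsilon w^{-4})^2$. Its solution is $w = \lambda^{-2}$, where
$\lambda \in \C[\![\epsilon]\!]$ is the generalized binomial series defined by
\[
\lambda = 1 + \epsilon \lambda^9 .
\]
At $\bt = 0$ the singular character $\chi = \chi_9$ is therefore
\[
\chi(a) = x^{-1} \lambda^{-2}, \qquad \chi(b) = -x^{-1} \lambda^{-3}, \qquad
\chi(\xi) = x^3 y\, \lambda^6 .
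\]
The tangent space of $\M$ at the origin is $\ker \chi$. It has the frame
$T - (\chi(T)/\chi(b^2))\, b^2$, for $T \in \B'$. By
Proposition \ref{p:small}(i) this frame is
\[
1 - x^2 \lambda^6\, b^2, \qquad b + x \lambda^3\, b^2, \qquad
\xi a^i b^j - (-1)^j x^{5 - i - j} y\, \lambda^{12 - 2i - 3j}\, b^2,
\]
where $0 \le i \le 2$ and $0 \le j \le 1$. Modulo $x$ it reduces to the basis
$\B'$ of $\Psi H'$, as Theorem \ref{t:main}(1) requires. Up to a constant
change of basis, it is the frame at $z = 0$ which is obtained by
block-diagonalization in \cite[\S 6.1]{LLW}.

\begin{thebibliography}{99}

\bibitem{Ba} V.~Batyrev;
\textit{Quantum cohomology rings of toric manifolds},
Ast\'erisque {\bf 218} (1993), 9--34.

\bibitem{Bayer} A.~Bayer;
\textit{Semisimple quantum cohomology and blowups},
Int.\ Math.\ Res.\ Not.\ (2004), no.~40, 2069--2083.

\bibitem{Du} B.~Dubrovin;
\textit{Geometry of 2D topological field theories},
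Lecture Notes in Math.\ {\bf 1620}, Springer 1996, 120--348.

\bibitem{Gi} A.~Givental;
\textit{A mirror theorem for toric complete intersections},
Progr.\ Math.\ {\bf 160}, Birkh\"auser 1998, 141--175.

\bibitem{GW} E.~Gonz\'alez and C.~Woodward;
\textit{Quantum cohomology and toric minimal model programs},
Adv.\ Math.\ {\bf 353} (2019), 591--646.

\bibitem{GYY} Z.~Gu, S.~Yu and T.~Y.~Yu;
\textit{Quantum cohomology of variations of GIT quotients and flips},
arXiv:2508.15770.

\bibitem{HM} C.~Hertling and Yu.~Manin;
\textit{Unfoldings of meromorphic connections and a construction of Frobenius
manifolds}, in Frobenius Manifolds, Aspects Math.\ {\bf E36}, Vieweg 2004,
113--144.

\bibitem{HYZZ} T.~Hinault, T.~Y.~Yu, C.~Zhang and S.~Zhang;
\textit{Decomposition and framing of F-bundles and applications to quantum
cohomology}, arXiv:2411.02266.

\bibitem{Ir-conv} H.~Iritani;
\textit{Convergence of quantum cohomology by quantum Lefschetz},
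J.\ Reine Angew.\ Math.\ {\bf 610} (2007), 29--69.

\bibitem{Ir-genmir} H.~Iritani;
\textit{Quantum $D$-modules and generalized mirror transformations},
Topology {\bf 47} (2008), 225--276.

\bibitem{Ir-shift} H.~Iritani;
\textit{Shift operators and toric mirror theorem},
Geom.\ Topol.\ {\bf 21} (2017), 315--343; arXiv:1411.6840.

\bibitem{Ir-global} H.~Iritani;
\textit{Global mirrors and discrepant transformations for toric
Deligne--Mumford stacks}, SIGMA {\bf 16} (2020), Paper No.~032.

\bibitem{Ir-blowup} H.~Iritani;
\textit{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{KM} M.~Kontsevich and Yu.~Manin;
\textit{Gromov--Witten classes, quantum cohomology, and enumerative geometry},
Comm.\ Math.\ Phys.\ {\bf 164} (1994), 525--562.

\bibitem{LLW1} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang;
\textit{Flops, motives and invariance of quantum rings},
Ann.\ of Math.\ {\bf 172} (2010), 243--290.

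\bibitem{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang;
\textit{Quantum flips I: Local model},
Proc.\ Sympos.\ Pure Math.\ {\bf 103}, Amer.\ Math.\ Soc.\ 2021;
arXiv:1912.03012.

\bibitem{SS} Y.~Shen and M.~Shoemaker;
\textit{Quantum spectrum and Gamma structure for standard flips},
arXiv:2502.08762.

\bibitem{Ta} N.~Tausik;
\textit{Gromov--Witten nonvanishing and symplectic deformations of toric
varieties}, arXiv:2611.13422.

\end{thebibliography}

\end{document}
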